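\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\bOm}{\partial\Omega}
\newcommand{\al}{\alpha}

\title[A short proof of Krylov's estimate]{A short proof of Krylov's $C^{1,1}$ estimate for the complex Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short analytic proof of Krylov's global $C^{1,1}$ estimate for the degenerate complex Monge-Amp\`ere equation. It consists of one computation at an interior maximum and three applications of a single barrier. The a priori estimate extends to concave complex Hessian equations.
\end{abstract}

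\maketitle

\section{Introduction}

In \cite{CKNS} Caffarelli, Kohn, Nirenberg and Spruck studied the Dirichlet problem
\begin{equation}\label{dir}
\begin{cases}
u\in PSH(\Om)\cap C(\cOm),\\
\det(u_{z_j\bar z_k})=g\ \text{ in }\Om,\\
u=\varphi\ \text{ on }\bOm
\end{cases}
\end{equation}
in a bounded strictly pseudoconvex domain $\Om\subset\cc^n$. They settled the non-degenerate case.

\begin{theorem}[\cite{CKNS}]\label{ckns}
If $\bOm$ and $\varphi$ are $C^\infty$ and $g\in C^\infty(\cOm)$ is positive on $\cOm$, then \eqref{dir} has a solution in $C^\infty(\cOm)$.
\end{theorem}

When $g$ is allowed to vanish, the solution need not be $C^2$. The equation is then read in the sense of Bedford and Taylor \cite{BT}, which for $C^{1,1}$ functions means almost everywhere. The optimal regularity was found by Krylov \cite{Kr90} by means of stochastic control.

\begin{theorem}[Krylov]\label{krylov}
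Let $\Om\subset\cc^n$ be a bounded strictly pseudoconvex domain with $C^{3,1}$ boundary. If $\varphi\in C^{3,1}(\bOm)$, $g\geq0$ and $g^{1/n}\in C^{1,1}(\cOm)$, then \eqref{dir} has exactly one solution, and it belongs to $C^{1,1}(\cOm)$. Its norm in this space is bounded in terms of $n$, $\Om$, $\|\varphi\|_{C^{3,1}}$ and $\|g^{1/n}\|_{C^{1,1}}$.
\end{theorem}

For real equations Krylov later gave an analytic proof, see \cite{Kr94,Kr95}, which was shortened by Ivochkina, Trudinger and Wang \cite{ITW}. Dinew and Sroka \cite{DS} carried this approach over to \eqref{dir} and obtained an analytic proof of Theorem \ref{krylov}.\footnote{The earlier preprint \cite{DP} proposed another route, through a uniform $C^2$ bound for approximate solutions whose Monge-Amp\`ere densities on $\bOm$ stay above a fixed positive constant. No such bound can hold if $n\geq2$, $g=0$ and $\varphi=0$: it would force the gradients, hence the complex tangential Hessians on $\bOm$, hence the densities there, to tend to zero. The problem is treated as open in \cite{DS}.} Their paper is the closest predecessor of this note.

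Our purpose is to give a much shorter proof. By a routine approximation, Theorem \ref{krylov} follows from the next estimate, whose proof uses only calculus and the weak maximum principle.

\begin{theorem}\label{main}
Let $\psi\in C^\infty(\cc^n)$ be such that $\Om=\{\psi>0\}$ is bounded,
\begin{equation}\label{psi}
|\nabla\psi|\geq1\ \text{ on }\bOm,\qquad -\psi-|z|^2\in PSH(\Om).
\end{equation}
Let $u,\varphi,f\in C^\infty(\cOm)$, $f>0$, and let $u$ solve \eqref{dir} with $g=f^n$. Then
\[
\|u\|_{C^2(\cOm)}\leq C,
\]
where $C$ depends only on $n$ and on upper bounds for $\operatorname{diam}\Om$, $\|\psi\|_{C^4(\cc^n)}$, $\|\varphi\|_{C^4(\cOm)}$ and $\|f\|_{C^2(\cOm)}$.
\end{theorem}

The plan is still Krylov's, as in \cite{ITW,DS}. Let $M$ measure the double normal derivative of $u$ on $\bOm$. A weak interior estimate is used to show that the normal derivative of $u$ is semiconcave along $\bOm$ with constant $\varepsilon M+C_\varepsilon$. A barrier then gives $M\leq C\varepsilon M+C_\varepsilon$. We simplify both the interior and the boundary part of this plan.

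In \cite{DS}, following Krylov and Ivochkina \cite{Iv}, the weak interior estimate comes from an auxiliary degenerate elliptic operator in $2n+1$ complex variables and a long verification of a barrier for it. We do not use this operator. Instead we maximize
\[
\frac{u_{\xi\xi}}{Q(z,\xi)}+|\nabla u|^2
\]
and apply the linearized equation in $\Om$. The weight $Q$ is a part of the Krylov--Ivochkina barrier, and the dilation rate $r$ in Section \ref{wint} is modeled on a coefficient of their operator. Adding $|\nabla u|^2$ is the classical device of Bernstein and Pogorelov. The new point is that, by stationarity in $\xi$, this device absorbs the only unfavorable term.

At the boundary, \cite{DS} uses adapted holomorphic coordinates, commutation formulas for skew-hermitian vector fields, and a comparison of third derivatives in different charts. We need none of these. We use an affine field $X$ for which $X\psi$ vanishes to second order at the given point. We also write $u=\varphi+\psi v$, a substitution going back to \cite{Kr84}, so that the boundary identities become instances of the Leibniz rule. As no nonlinear change of variables occurs, the a priori estimate holds for general complex Hessian equations too. An analytic proof in that generality was left open in \cite{DS}.

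Section \ref{prel} contains the notation and two lemmas on the linearized operator. In Section \ref{init} we reduce Theorem \ref{krylov} to Theorem \ref{main} and prove the standard bounds. Section \ref{wint} gives the weak interior estimate, and Section \ref{second} completes the proof. Other Hessian equations are treated in Section \ref{hess}.

\section{Preliminaries}\label{prel}

\subsection{Notation}
Except in Subsection \ref{red} and Section \ref{hess}, we work under the assumptions of Theorem \ref{main}. The letter $C$ stands for constants depending only on the quantities listed there. Any further dependence is shown by a subscript.

We identify $\cc^n$ with $\rr^{2n}$, with coordinates $x_1,\dots,x_{2n}$ and Euclidean product $\xi\cdot\eta$. The gradient $\nabla$ and the Hessian $D^2$ are the real ones. For a constant vector $\xi$ we put $w_\xi=\xi\cdot\nabla w$ and $w_{\xi\xi}=D^2w(\xi,\xi)$. For a vector field $X$ we put $Xw=X\cdot\nabla w$ and $X^2w=X(Xw)$. The inner unit normal to $\bOm$ is $\nu$, so that $\psi_\nu=|\nabla\psi|\geq1$ on $\bOm$.

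An \emph{affine field} is a field $X(z)=\xi+B(z-p)$, where $p\in\cOm$, $|\xi|=1$ and $B$ is a complex $n\times n$ matrix. It satisfies
\begin{equation}\label{XX}
X^2w=D^2w(X,X)+(BX)\cdot\nabla w.
\end{equation}

\subsection{The linearized operator}
Write $F(w)=\det(w_{z_j\bar z_k})^{1/n}$, so that $F(u)=f$. Let $L$ be the linearization of $F$ at $u$, multiplied by the positive function $\mu$ for which $L|z|^2=1$. Explicitly, with $(u^{j\bar k})$ the inverse complex Hessian,
\[
Lw=\frac{\mu f}{n}\sum_{j,k}u^{j\bar k}w_{z_j\bar z_k},\qquad \mu=\frac{n}{f\sum_j u^{j\bar j}}.
\]
The inequality between the arithmetic and geometric means gives
\begin{equation}\label{amgm}
Lw\geq\mu F(w)\ \text{ for smooth plurisubharmonic }w,\qquad Lu=\mu f.
\end{equation}
Taking $w=|z|^2$ and $w=-\psi-|z|^2$ we get
\begin{equation}\label{Lpsi}
0<\mu\leq1,\qquad L\psi\leq-1.
\end{equation}
In real coordinates $Lw=\sum a_{ij}w_{x_ix_j}$, where $(a_{ij})$ is symmetric and positive with trace $1/2$. We set $\langle\xi,\eta\rangle=\sum a_{ij}\xi_i\eta_j$ and $\|\xi\|=\langle\xi,\xi\rangle^{1/2}\leq|\xi|$. Then
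\[
L(w_1w_2)=w_1Lw_2+2\langle\nabla w_1,\nabla w_2\rangle+w_2Lw_1.
\]

Differentiating an equation along a group of symmetries is an old idea, see \cite{BT,CNS,ITW}. For complex linear fields it appears in \cite{GMYZ}.

\begin{lemma}\label{flow}
For an affine field $X$ with $|B|\leq R$ we have $|L(Xu)|\leq C_R$ and $L(X^2u)\geq-C_R$ in $\Om$.
\end{lemma}

\begin{proof}
The flow $\Phi_t$ of $X$ is complex affine with linear part $e^{tB}$. Hence $u\circ\Phi_t$ is plurisubharmonic and $F(u\circ\Phi_t)=e^{ct}f\circ\Phi_t$, where $c=\frac2n\operatorname{Re}\operatorname{tr}B$. By \eqref{amgm}, at a fixed point of $\Om$ the function
\[
t\longmapsto L(u\circ\Phi_t)-\mu e^{ct}f\circ\Phi_t
\]
is non-negative for small $|t|$ and vanishes at $t=0$. Its first derivative at $0$ is therefore zero and its second derivative is non-negative. This means that $L(Xu)=\mu(X+c)f$ and $L(X^2u)\geq\mu(X+c)^2f$.
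\end{proof}

\subsection{The barrier}
For $p\in\bOm$ and $0<\delta\leq\infty$ let $\omega_\delta=\{z\in\Om:|z-p|<\delta\}$.

\begin{lemma}\label{barrier}
Let $w\in C^2(\cOm)$, $w(p)=0$ and $K\geq0$. If $Lw\geq-K$ in $\omega_\delta$ and $w\leq K|z-p|^2$ on $\partial\omega_\delta$, then $w_\nu(p)\leq2K\psi_\nu(p)$.
\end{lemma}

\begin{proof}
The function $h=w-K|z-p|^2-2K\psi$ satisfies $Lh\geq0$ in $\omega_\delta$ by \eqref{Lpsi}, and $h\leq0$ on $\partial\omega_\delta$. So $h\leq0$ in $\omega_\delta$. As $h(p)=0$, we get $h_\nu(p)\leq0$.
\end{proof}

\section{Initial adjustments}\label{init}

\subsection{Basic reductions}\label{red}
We show that Theorem \ref{main} implies Theorem \ref{krylov}. Besides Theorem \ref{ckns} we use two facts from \cite{BT}: problem \eqref{dir} has at most one solution, and locally uniform convergence of continuous plurisubharmonic functions implies weak convergence of their Monge-Amp\`ere measures.

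Let $\Om,\varphi,g$ be as in Theorem \ref{krylov}, and extend $\varphi$ to a function in $C^{3,1}(\cc^n)$ of comparable norm. The domain has a $C^{3,1}$ defining function that is strictly plurisubharmonic near $\cOm$. Multiplying it by a large negative number and modifying it away from $\cOm$, we get $\psi\in C^{3,1}(\cc^n)$, constant near infinity, with $\Om=\{\psi>0\}$, $|\nabla\psi|\geq2$ on $\bOm$ and $-\psi-|z|^2\in PSH(\Om)$. Let $\Lambda=\sup|\nabla\psi|$, let $\chi_m$ be a standard mollifier supported in $\{|z|\leq1/m\}$, and put
\[
\psi_m=\psi*\chi_m-\frac{3\Lambda}m,\qquad \varphi_m=\varphi*\chi_m,\qquad f_m=g^{1/n}*\chi_m+\frac1m.
\]
Since $\psi-4\Lambda/m\leq\psi_m\leq\psi-2\Lambda/m$, the sets $\Om_m=\{\psi_m>0\}\subset\Om$ lie at distance at least $2/m$ from $\bOm$ and eventually contain any compact subset of $\Om$. In particular $f_m$ is well defined near $\cOm_m$. For large $m$ the function $\psi_m$ satisfies \eqref{psi} on $\Om_m$, and the norms listed in Theorem \ref{main} are bounded independently of $m$.

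Theorem \ref{ckns}, applied on each component of $\Om_m$, gives smooth solutions $u_m$ with data $\varphi_m$, $f_m^n$. By Theorem \ref{main}, a subsequence converges locally uniformly to a plurisubharmonic $u$ with the required bound in $W^{2,\infty}(\Om)=C^{1,1}(\cOm)$. Proposition \ref{c1} below gives $|u_m-\varphi_m|\leq C\psi_m$ in $\Om_m$, so $u=\varphi$ on $\bOm$. By the two facts quoted above, $u$ is the unique solution of \eqref{dir}.

\subsection{Basic estimates}
We return to the setting of Theorem \ref{main}. As $u-\varphi$ vanishes on $\bOm$, we can write
\[
u=\varphi+\psi v,\qquad v\in C^\infty(\cOm).
\]

\begin{proposition}\label{c1}
We have $|v|+|u|+|\nabla u|\leq C$ on $\cOm$.
\end{proposition}

\begin{proof}
Since $|L(u-\varphi)|\leq C$ and $L\psi\leq-1$, the maximum principle gives $|u-\varphi|\leq C\psi$. This bounds $v$ and $u$, and also $\nabla u=\nabla\varphi+v\nabla\psi$ on $\bOm$. For a unit vector $\xi$, Lemma \ref{flow} with $B=0$ gives $L(u_\xi-C\psi)\geq0$. Hence $u_\xi\leq C$ on $\cOm$.
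\end{proof}

\begin{lemma}\label{field}
Let $\tau$ be a unit vector tangent to $\bOm$ at $p$. There is an affine field $X=\tau+B(z-p)$ with $|B|\leq C$ such that
\begin{equation}\label{tang}
|X\psi|\leq C|z-p|^2,\qquad |X^2\psi|\leq C|z-p|\qquad\text{on }\cOm.
\end{equation}
\end{lemma}

\begin{proof}
For any $B$ the function $X\psi$ vanishes at $p$, and its gradient there equals $\nabla\psi_\tau(p)+B^*\nabla\psi(p)$. This gradient is zero if
\begin{equation}\label{column}
B^*\nu=-\nabla\psi_\tau(p)/|\nabla\psi(p)|.
\end{equation}
In a unitary basis ending with $\nu=\nu(p)$, condition \eqref{column} prescribes the last column of $B^*$. Take the other columns to be zero. Taylor's formula gives \eqref{tang}.
\end{proof}

The next statement is the usual tangential-normal estimate.

\begin{proposition}\label{mixed}
If $\tau$ is a unit vector tangent to $\bOm$ at $p$, then $|v_\tau(p)|\leq C$.
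\end{proposition}

\begin{proof}
With $X$ from Lemma \ref{field}, let $w=X(u-\varphi)=vX\psi+\psi Xv$. Then $|Lw|\leq C$ by Lemma \ref{flow}. By \eqref{tang}, $|w|\leq C|z-p|^2$ on $\bOm$ and $w_\nu(p)=\psi_\nu(p)v_\tau(p)$. Apply Lemma \ref{barrier} to $\pm w$ with $\delta=\infty$.
\end{proof}

The remaining task is to bound
\[
M:=\max_{\bOm}|v_\nu|.
\]
Splitting a vector $\xi$ into its tangential and normal parts, and using $|\xi\cdot\nu|\leq|\psi_\xi|$, we obtain
\begin{equation}\label{dv}
|v_\xi|\leq M|\psi_\xi|+C|\xi|\qquad\text{on }\bOm.
\end{equation}
Consequently
\begin{equation}\label{bdry}
u_{\xi\xi}=\varphi_{\xi\xi}+v\psi_{\xi\xi}+2\psi_\xi v_\xi\leq2M\psi_\xi^2+C|\xi|^2\qquad\text{on }\bOm.
\end{equation}

\section{Weak interior estimate}\label{wint}

We show that \eqref{bdry} persists inside $\Om$, up to an arbitrarily small multiple of $M$.

\begin{theorem}\label{weak}
For every $\varepsilon>0$ and $\xi\in\rr^{2n}$,
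\[
u_{\xi\xi}\leq2M\psi_\xi^2+(\varepsilon M+C_\varepsilon)|\xi|^2\qquad\text{on }\cOm.
\]
\end{theorem}

\begin{proof}
Fix $\al\in(0,\frac12]$, depending only on $n$ and the bound for $\|\psi\|_{C^3}$, such that
\begin{equation}\label{alpha}
\al+\al L(\psi_\xi^2)\leq\tfrac12\qquad\text{for all unit vectors }\xi.
\end{equation}
For $\beta\in(0,1]$ put $s=\psi+\beta$ and
\[
Q(z,\xi)=\al s^{-\al}\psi_\xi^2+s^{1-\al}|\xi|^2,\qquad
G=\max_{z\in\cOm,\ \xi\neq0}\Big(\frac{u_{\xi\xi}}{Q(z,\xi)}+|\nabla u|^2\Big).
\]
It suffices to prove that
\begin{equation}\label{G}
G\leq2\al^{-1}\beta^\al M+C_\beta.
\end{equation}
Indeed, as $s\geq\beta$, this gives $u_{\xi\xi}\leq GQ\leq2M\psi_\xi^2+(C\beta^\al M+C_\beta)|\xi|^2$, and we choose $\beta$ with $C\beta^\al\leq\varepsilon$.

Let the maximum be attained at $(z_0,\xi)$ with $|\xi|=1$, and let $\lambda$ be the value of $u_{\xi\xi}/Q$ there. If $z_0\in\bOm$, then $s(z_0)=\beta$ and \eqref{G} follows from \eqref{bdry}. If $\lambda\leq0$, then $G\leq C$. So assume that $z_0\in\Om$ and $\lambda>0$. We shall prove that $\lambda\leq C_\beta$. Put
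\[
r=\frac{\al\psi_\xi(z_0)}{s(z_0)},\qquad \eta=r\nabla\psi(z_0),\qquad X=\xi+r(z-z_0),
\]
\[
q(z)=Q(z,X(z))=\al s^{-\al}(X\psi)^2+s^{1-\al}|X|^2.
\]
Note that $|r|+|\eta|\leq C_\beta$. The displayed formulas below are evaluated at $z_0$.

\smallskip
\noindent{\bf Step 1. Computation of $Lq$.}
The function $P=X\psi$ satisfies
\[
\al P=sr,\qquad \nabla P=\nabla\psi_\xi+\eta,\qquad LP=L\psi_\xi+2rL\psi.
\]
The product rule splits $s^\al L(\al s^{-\al}P^2)$ into the three terms
\begin{align*}
\al s^\al P^2L(s^{-\al})&=-sr^2L\psi+(1+\al)\|\eta\|^2,\\
2\al s^\al\langle\nabla s^{-\al},\nabla P^2\rangle&=-4\al\langle\nabla\psi_\xi,\eta\rangle-4\al\|\eta\|^2,\\
\al L(P^2)&=\al L(\psi_\xi^2)+4sr^2L\psi+4\al\langle\nabla\psi_\xi,\eta\rangle+2\al\|\eta\|^2.
\end{align*}
Since $\nabla|X|^2=2r\xi$, $L|X|^2=r^2$ and $t\mapsto t^{1-\al}$ is concave, we also have
\[
s^\al L(s^{1-\al}|X|^2)\leq(1-\al)L\psi+4(1-\al)\langle\xi,\eta\rangle+sr^2.
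\]
Adding these four lines and using $L\psi\leq-1$ and \eqref{alpha}, we get
\begin{equation}\label{Lq}
\begin{split}
s^\al Lq&\leq\al L(\psi_\xi^2)+sr^2(1+3L\psi)+(1-\al)\big(L\psi+\|\eta\|^2+4\langle\xi,\eta\rangle\big)\\
&\leq-\tfrac12+4(1-\al)\langle\xi+\eta,\eta\rangle.
\end{split}
\end{equation}

\smallskip
\noindent{\bf Step 2. Maximality in $\xi$.}
Let $E=(\sum_i\|\nabla u_{x_i}\|^2)^{1/2}$. The derivative of $u_{\xi\xi}/Q$ with respect to $\xi$ vanishes, that is,
\[
\nabla u_\xi=\lambda s^{-\al}(\al\psi_\xi\nabla\psi+s\xi)=\lambda s^{1-\al}(\xi+\eta).
\]
As $\|\nabla u_\xi\|\leq E$, it follows that $\lambda\|\xi+\eta\|\leq C_\beta E$. Thus \eqref{Lq} yields
\begin{equation}\label{lLq}
-\lambda Lq\geq\tfrac12s^{-\al}\lambda-C_\beta E.
\end{equation}

\smallskip
\noindent{\bf Step 3. Maximality in $z$.}
By \eqref{XX} we have $D^2u(X,X)=X^2u-rXu$. Lemma \ref{flow} and Proposition \ref{c1} therefore give
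\[
L\big(D^2u(X,X)\big)\geq-C_\beta,\qquad L|\nabla u|^2\geq2E^2-C,\qquad \big\|\nabla|\nabla u|^2\big\|\leq CE.
\]
Moreover $\beta\leq q\leq C_\beta$ and $|\nabla q|\leq C_\beta$ at $z_0$. By the definition of $G$, the function $D^2u(X,X)+(|\nabla u|^2-G)q$ is non-positive and vanishes at $z_0$, where $|\nabla u|^2-G=-\lambda$. Applying $L$ to it and using \eqref{lLq}, we find
\begin{align*}
0&\geq L\big(D^2u(X,X)\big)-\lambda Lq+2\big\langle\nabla q,\nabla|\nabla u|^2\big\rangle+qL|\nabla u|^2\\
&\geq\tfrac12s^{-\al}\lambda+2\beta E^2-C_\beta E-C_\beta.
\end{align*}
Completing the square in $E$ gives $\lambda\leq C_\beta$, and \eqref{G} follows.
\end{proof}

\section{Second order estimate}\label{second}

\subsection{Boundary estimate}
For $p\in\bOm$ let $\pi_p$ be the orthogonal projection onto the real tangent space of $\bOm$ at $p$. By the implicit function theorem, $\bOm$ is a graph over this space in a neighborhood of $p$ of uniform size, with uniform $C^2$ bounds. Lifting segments to the graph, we find $\delta_0\in[1/C,1]$ such that every $z\in\bOm$ with $|z-p|\leq\delta_0$ is the endpoint $\gamma(1)$ of a smooth curve $\gamma:[0,1]\to\bOm$ with
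\begin{equation}\label{curve}
\gamma(0)=p,\quad\gamma'(0)=\pi_p(z-p),\quad|\gamma'|\leq C|z-p|,\quad|\gamma''|\leq C|z-p|^2.
\end{equation}
We may also assume that $\nu(p)\cdot\nabla\psi(z)>0$ for $|z-p|\leq\delta_0$. By Propositions \ref{c1} and \ref{mixed}, the affine function
\[
\ell_p(z)=v(p)+\pi_p(z-p)\cdot\nabla v(p)
\]
satisfies $|\ell_p|+|\nabla\ell_p|\leq C$ on $\cOm$.

\begin{lemma}\label{semi}
Let $0<\delta\leq\delta_0$. For all $p,z\in\bOm$ with $|z-p|\leq\delta_0$,
\[
v(z)\leq\ell_p(z)+(C\delta^2M+C_\delta)|z-p|^2.
\]
\end{lemma}

\begin{proof}
Take any $p$, $\tau$ and $X$ as in Lemma \ref{field}. We first claim that
\begin{equation}\label{XXv}
X^2v(p)\leq C\delta^2M+C_\delta.
\end{equation}
Consider
\[
w=X^2\big(u-\varphi-v(p)\psi\big)=(v-v(p))X^2\psi+2(X\psi)(Xv)+\psi X^2v.
\]
The first expression and Lemma \ref{flow} give $Lw\geq-C$. This is the only place where fourth derivatives of $\varphi$ and $\psi$ are needed. In the second expression the first two terms vanish to second order at $p$, so $w(p)=0$ and $w_\nu(p)=\psi_\nu(p)X^2v(p)$.

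On $\partial\omega_\delta\cap\bOm$ we have $\psi=0$, and $|v-v(p)|\leq C|z-p|$ by Proposition \ref{mixed} and \eqref{curve}. Together with \eqref{dv} and \eqref{tang} this gives
\[
w\leq C|z-p|^2+2M(X\psi)^2\leq(C+C\delta^2M)|z-p|^2.
\]
On the rest of $\partial\omega_\delta$ we have $|z-p|=\delta$. There \eqref{XX}, \eqref{tang} and Theorem \ref{weak} with $\varepsilon=\delta^4$ give
\[
w\leq D^2u(X,X)+C\leq C\delta^4M+C_\delta=(C\delta^2M+\delta^{-2}C_\delta)|z-p|^2.
\]
Now \eqref{XXv} follows from Lemma \ref{barrier}.

Next let $\gamma$ be any smooth curve in $\bOm$. Fix $t$, write $\gamma'(t)=\sigma\tau$ with $\tau$ a unit tangent vector, and let $X$ and $B$ be given by Lemma \ref{field} at the point $\gamma(t)$. By \eqref{XX}, for every $h\in C^2(\cOm)$ we have at this point
\[
(h\circ\gamma)''=\sigma^2X^2h+\theta\cdot\nabla h,\qquad\text{where }\theta=\gamma''-\sigma^2B\tau.
\]
Taking $h=\psi$ and using \eqref{tang}, we see that $\theta$ is tangent to $\bOm$. Taking $h=v$, we then obtain from \eqref{XXv} and Proposition \ref{mixed}
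\[
(v\circ\gamma)''\leq(C\delta^2M+C_\delta)|\gamma'|^2+C|\gamma''|.
\]
Taylor's formula along the curve \eqref{curve} completes the proof.
\end{proof}

\subsection{Application of the maximum principle}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p\in\bOm$ and regard $\nu=\nu(p)$ as a constant vector. Since $(\ell_p)_\nu=0$, the function
\[
w=(u-\varphi-\ell_p\psi)_\nu=(v-\ell_p)\psi_\nu+\psi v_\nu
\]
satisfies $w(p)=0$ and $w_\nu(p)=2\psi_\nu(p)v_\nu(p)$. The first expression shows that $|w|+|Lw|\leq C$, by Proposition \ref{c1} and Lemma \ref{flow}. The second one, Lemma \ref{semi} and $\psi_\nu>0$ show that
\[
w\leq(C\delta^2M+C_\delta)|z-p|^2
\]
on $\partial\omega_{\delta_0}\cap\bOm$, for any $\delta\in(0,\delta_0]$. The same bound holds on the rest of $\partial\omega_{\delta_0}$, because there $|z-p|=\delta_0$ and $w\leq C$. Lemma \ref{barrier} gives
\[
v_\nu(p)\leq C\delta^2M+C_\delta.
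\]
On the other hand $0\leq\Delta u=\Delta\varphi+v\Delta\psi+2\psi_\nu v_\nu$ at $p$, so $v_\nu(p)\geq-C$. As $p$ was arbitrary,
\[
M\leq C\delta^2M+C_\delta,
\]
with $C$ independent of $\delta$. Choosing $\delta$ with $C\delta^2\leq\frac12$, we get $M\leq C$.

Theorem \ref{weak} with $\varepsilon=1$ now bounds the eigenvalues of $D^2u$ from above on $\cOm$. Their sum is non-negative, so they are bounded from below as well. With Proposition \ref{c1} this proves Theorem \ref{main}, and hence Theorem \ref{krylov}.
\end{proof}

\section{General complex Hessian equations}\label{hess}

Let $\Gamma$ be an open convex cone of Hermitian matrices with positive trace, which contains the positive definite matrices and is invariant under unitary conjugation. Let $F:\Gamma\to(0,\infty)$ be smooth, concave, homogeneous of degree one and invariant under unitary conjugation. Assume that its derivative $(F^{j\bar k})$ is positive definite, and normalize it by $F(I)=1$. The basic examples are the multiples of $\sigma_k^{1/k}$ on the G\aa rding cones. Call $w$ \emph{admissible} if its complex Hessian takes values in $\Gamma$, and write $F(w)=F\big((w_{z_j\bar z_k})\big)$.

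In \cite[Section 6]{DS} an obstruction is found for such operators: an approximately tangential skew-hermitian field cannot in general have length $1+O(|z-p|^2)$ along $\bOm$. Our argument imposes no such condition on the length of $X$.

\begin{theorem}
Theorem \ref{main} remains true for solutions of $F(u)=f$ in $\Om$, $u=\varphi$ on $\bOm$, if $u$ and $-\psi-|z|^2$ are assumed to be admissible on $\cOm$ instead of plurisubharmonic.
\end{theorem}

\begin{proof}
Put $Lw=\mu\sum F^{j\bar k}w_{z_j\bar z_k}$, where $\mu=1/\sum F^{j\bar j}$ and the $F^{j\bar k}$ are evaluated at $u$. Concavity and homogeneity give \eqref{amgm} for admissible $w$, and hence \eqref{Lpsi}. Admissible functions are subharmonic.

Let $B=bI+S$, with $b$ real and $S$ skew-hermitian. Then $e^{tB}$ is $e^{bt}$ times a unitary matrix, so the proof of Lemma \ref{flow} applies to such $B$, with $c=2b$. The matrices $0$ and $rI$ used in Proposition \ref{c1} and Theorem \ref{weak} have this form. So can the matrix in Lemma \ref{field}, as in \cite[Lemma 2.1]{GMYZ}. Indeed, if $(y,\zeta)\in\cc^{n-1}\times\cc$ is the column prescribed by \eqref{column}, take
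\[
B^*=(\operatorname{Re}\zeta)I+\begin{pmatrix}0&y\\-y^*&i\operatorname{Im}\zeta\end{pmatrix}.
\]
No other property of the equation was used in the proof of Theorem \ref{main}.
\end{proof}

\end{document}
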